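\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\rr{{\bf R}}
\def\cc{{\bf C}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\form}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{On the Witt conditions for surgery curves of genus one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a genus one knot with nontrivial Alexander polynomial is slice, certain sums of signatures and of Witt classes vanish for one of the two surgery curves on its Seifert surface. Gilmer and Livingston showed that these conditions do not force the curve to be algebraically slice. We give a short proof of their theorem which uses no cabling formula for signatures or Witt classes. Instead, the Witt class of their curve is read off from Alexander polynomials, using the observation that cabling preserves symmetric rank one changes of a Seifert matrix. The same observation derives the general satellite formula from Seifert's formula for the Alexander polynomial.
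\end{abstract}

\maketitle

\section{Introduction.}

A genus one Seifert surface for an algebraically slice knot $K$ carries two nonseparating simple closed curves of self-linking zero, up to isotopy and orientation. These are its {\it surgery curves}. If either of them is slice, then so is $K$, and Kauffman~\cite[page 226]{Ka} conjectured the converse. Much of the evidence for the conjecture came from conditions which the sliceness of $K$ imposes on the Seifert form of a surgery curve. Gilmer and Livingston~\cite{GL} found a curve which meets all of these conditions and yet is not algebraically slice. Cochran and Davis~\cite{CD} later disproved the conjecture, using other knots. Our purpose is to simplify the proof of the theorem of Gilmer and Livingston.

By a {\it Seifert matrix} we mean a $2g \times 2g$ integer matrix $V$ with $\det(V-V^T)=1$. Put
$$\Delta_V(t)=t^{-g}\det(V-tV^T), \qquad V_t=(1-t)V+(1-t^{-1})V^T.$$
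Then $\Delta_V(1)=1$, $\Delta_V(t)=\Delta_V(t^{-1})$, and
\begin{equation}\label{det}
\det V_t=(t-2+t^{-1})^g\,\Delta_V(t).
\end{equation}

Let $k \subset \cc$ be a field closed under conjugation. Its Witt group $W(k)$ is formed from nonsingular hermitian matrices under block sum: congruent matrices are identified, and a matrix is set to zero if its form vanishes on a subspace of half the dimension. We write $[H]$ for the class of $H$, and $\form{d}$ for the class of the $1\times 1$ matrix $(d)$. If $\omega\in k$ has modulus one, $\omega\neq 1$ and $\Delta_V(\omega)\ne 0$, then $[V_\omega]$ is defined. We set $[V_1]=0$.

Suppose that $V$ is a Seifert matrix of a knot $J$, so that $\Delta_J=\Delta_V$, and let $\omega=e^{2\pi i x}$. The Levine--Tristram function $\sigma_J(x)$ is the signature of $V_\omega$, averaged at its jumps. It is a step function on $\rr/\zz$ which vanishes near $0$ and can jump only where $\Delta_J(\omega)=0$. For $x=j/p$ with $\Delta_J(\omega)\neq 0$, let
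$$w_J(x)=[V_\omega]\in W(\qq(\zeta_p)), \qquad \zeta_p=e^{2\pi i/p}.$$
As usual, this is independent of $V$, since an elementary enlargement of $V$ adds a hyperbolic plane to $V_\omega$ when $\omega \ne 1$. The class $w_J(j/p)$ is always defined when $p$ is a power of a prime $\ell$. Indeed, the cyclotomic polynomials of order $\ell, \ell^2,\ldots$ take the value $\ell$ at $1$, and so cannot divide $\Delta_J$.

\begin{definition}\label{conditions}
Let $m>0$, let $p$ be prime to $m(m+1)$, and let $r$ be the order of $a=(m+1)/m$ in $\zz_p^*$. The $(m,p)$--signature conditions and the $(m,p)$--Witt conditions on $J$ are, respectively,
$$\sum_{i=0}^{r-1}\sigma_J(ca^i/p)=0 \qquad\text{and}\qquad \sum_{i=0}^{r-1}w_J(ca^i/p)=0, \qquad\text{for every } c\in\zz_p^*.$$
\end{definition}

These are Definitions 1 and 7 of~\cite{GL}.\footnote{Numbering refers to the arXiv version. Its Definition 7 prints $c+ai$ for $ca^i$. The latter is what appears in its Definition 1 and in the proofs of its Section 2.} There $w_J$ is introduced for prime powers $p$, and the second sum need only vanish after tensoring with $\zz_{(2)}$. We will not need to tensor.

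A genus one algebraically slice knot $K$ has Alexander polynomial $(mt-(m+1))((m+1)t-m)$, up to units, for a unique $m=m(K)\ge 0$. Assume $m>0$. If $K$ is smoothly slice, a theorem of Cooper~\cite{cooper}, \cite[Theorem 3]{GL} says that one surgery curve satisfies the $(m,p)$--signature conditions for every $p$ prime to $m(m+1)$. If $K$ is topologically slice, Casson--Gordon theory gives the $(m,p)$--Witt conditions for certain prime powers $p$ dividing numbers $(m+1)^q-m^q$, with $q$ a prime power~\cite[Theorems 8 and 9]{GL}. We neither use nor reprove these obstructions. The main theorem of~\cite{GL} exhibits a knot which passes all of them.

Let $T_{r,s}$ be the $(r,s)$--torus knot and $C_{(r,s)}$ the cable of $C$ with $r$ longitudes and $s$ meridians. A minus sign in front of a knot denotes its mirror image. Let $Wh(J,n)$ be the $n$--twisted Whitehead double of $J$. Its standard Seifert surface is the plumbing of an $n$--framed annulus with core $J$ and a Hopf band with framing $-1$.

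\begin{theorem}[{Gilmer--Livingston~\cite[Theorem 11]{GL}}]\label{mainthm}
For $J=(T_{2,3})_{(2,-3)}$ and $K=Wh(J,2)$, the following hold.
\begin{enumerate}
\item $K$ has genus one and is algebraically slice, and each of its two surgery curves has the knot type of $J$.
\item For every odd $p$, the $(1,p)$--Witt conditions and the $(1,p)$--signature conditions hold for $J$. Hence $K$ meets the constraints of~\cite[Theorems 3, 8 and 9]{GL}.
\item $\sigma_J$ is not identically zero.
\item $\Delta_J(t)=(t^{-1}-1+t)(t^{-2}-1+t^2)$, and this is not of the form $f(t)f(t^{-1})$ with $f\in\zz[t,t^{-1}]$.
\item $\Arf J\neq 0$.
\end{enumerate}
\end{theorem}

The substance is in (2). Parts (2)--(5) can all be read off from the following formulas.

\begin{theorem}\label{formula}
Let $J=(T_{2,3})_{(2,-3)}$ and $\delta(t)=t^{-1}-1+t$. Then $\Delta_J(t)=\delta(t)\delta(t^2)$. If the order of $\omega=\zeta_p^j$ is neither $6$ nor $12$, then
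$$w_J(j/p)=\form{\delta(\omega^2)}-\form{\delta(\omega)}.$$
\end{theorem}

In~\cite{GL}, part (2) is deduced from the next theorem. Its signature statement is due to Litherland~\cite{lith1}, and its Witt class statement is~\cite[Theorem 15]{GL}.

\begin{theorem}\label{satellite}
Let $S$ be a satellite knot with companion $C$, pattern $P$ and winding number $n\ge 0$. Then $w_S(x)=w_P(x)+w_C(nx)$ whenever $x=j/p$ with $p$ a prime power, and $\sigma_S(x)=\sigma_P(x)+\sigma_C(nx)$ for all $x$.
\end{theorem}

The proof in~\cite{GL} starts from Litherland's satellite formula in the Witt group of the function field $\qq(t)$~\cite{lith2}. To substitute $\zeta_p$ for $t$, it then uses the theorem that the Witt group of a localization of $\qq[t,t^{-1}]$ injects into $W(\qq(t))$. The most elementary earlier approach we know is to construct a congruence which splits the hermitian block matrix of the satellite. This was done for signatures by Shinohara~\cite{shinohara} at $\omega=-1$, and in general by Cha and Ko~\cite[Lemma 2.2]{CK} and by Carter~\cite{carter}. Such congruences can be applied to Witt classes as well.

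Our proof of Theorem~\ref{mainthm} needs neither Theorem~\ref{satellite} nor such a splitting. The only calculation made with the block matrix is that of its Alexander polynomial, which part (4) calls for in any case. The reason is that a symmetric rank one change in the Seifert matrix of a companion produces a change of the same kind in that of the satellite, and the effect of such a change on a Witt class is given by a ratio of determinants. The latter fact, Lemma~\ref{rankone}, is a pointwise form of the crossing change formula of Kim and Livingston~\cite{KL}; for signatures it goes back to Conway~\cite{conway} and Giller~\cite{giller}. Our contribution is to use it in place of the cabling formula. The examples, and the idea of cancelling terms along an orbit of multiplication by $a$, are due to Gilmer and Livingston.

No generality is lost on this route. Repeating the rank one step proves Theorem~\ref{satellite} in a paragraph, and so recovers the families of~\cite[Theorems 5, 6 and 10]{GL}.

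\begin{corollary}\label{families}
Let $L=C_{(m,1)}\#-(C_{(m+1,1)})$, with $C$ any knot and $m>0$. Alternatively, let $m=1$ and $L=C_{(2,-s)}$, with $C=T_{2,s}$ and $s$ odd. For every $p$ prime to $m(m+1)$, the knot $L$ satisfies the $(m,p)$--signature conditions and, if $p$ is a prime power, the $(m,p)$--Witt conditions. If $\sigma_C$ is non-zero, then so is $\sigma_L$.
\end{corollary}

Section~\ref{secmain} contains the proofs of Theorems~\ref{mainthm} and~\ref{formula}. Section~\ref{secgeneral}, on which they do not depend, treats arbitrary companions. Appendix~\ref{appseifert} recalls the proof of the classical result of Seifert that we use.

\section{Proofs of Theorems~\ref{mainthm} and~\ref{formula}}\label{secmain}

For a Seifert matrix $V$, let $V^{(n)}$ be the $n\times n$ block matrix with $V$ on and above the diagonal and $V^T$ below it. Thus $V^{(1)}=V$ and $V^{(2)}=\left(\begin{smallmatrix}V&V\\ V^T&V\end{smallmatrix}\right)$.

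\begin{lemma}[Seifert~\cite{seifert}]\label{seifertlemma}
Let $V$ be the matrix of a Seifert surface for $C$. A satellite of $C$ with pattern $P$ and winding number $n\geq 0$ has a Seifert matrix $M\oplus V^{(n)}$, where $M$ is a Seifert matrix for $P$. Moreover, $\Delta_{V^{(n)}}(t)=\Delta_V(t^n)$ for every Seifert matrix $V$.
\end{lemma}

Let $e$ be an integer column vector. Since $ee^T$ is symmetric, subtracting it from a Seifert matrix $U$ subtracts it from every block of $U^{(n)}$. So, if $f$ is the column made of $n$ copies of $e$,
\begin{equation}\label{key}
V=U-ee^T \qquad\text{implies}\qquad V^{(n)}=U^{(n)}-ff^T.
\end{equation}

\begin{lemma}\label{rankone}
Let $U$ and $V=U-ee^T$ be Seifert matrices. If $\omega\in k$ has modulus one and is a root of neither $\Delta_U$ nor $\Delta_V$, then in $W(k)$,
$$[V_\omega]-[U_\omega]=\form{\Delta_V(\omega)/\Delta_U(\omega)}-\form{1}.$$
\end{lemma}

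\begin{proof}
Both sides vanish if $\omega=1$. Otherwise put $v=(1-\omega)e$, so that $V_\omega=U_\omega-vv^*$, and consider the hermitian matrix
$$\begin{pmatrix}U_\omega&v\\ v^*&1\end{pmatrix}.$$
Using the lower right entry to clear $v$ and $v^*$ gives $V_\omega\oplus(1)$. Using the upper left block instead gives $U_\omega\oplus(d)$ for some $d$. Both congruences preserve the determinant, so $d=\Delta_V(\omega)/\Delta_U(\omega)$ by~\eqref{det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
With $e=(1,0)^T$, the unknot and the trefoil $T_{2,3}$ have Seifert matrices
$$U=\begin{pmatrix}0&1\\0&-1\end{pmatrix}, \qquad V=U-ee^T=\begin{pmatrix}-1&1\\0&-1\end{pmatrix}.$$
Here $\Delta_U=1$ and $\Delta_V=\delta$. Let $n$ be $1$ or $2$. By Lemma~\ref{seifertlemma}, the Alexander polynomials of $U^{(n)}$ and $V^{(n)}$ are $1$ and $\delta(t^n)$. The roots of $\delta$ have order $6$, so $\delta(\omega^n)\ne 0$.

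Every block of $U^{(n)}$ has upper left entry zero. Hence $U^{(n)}$ vanishes on the span of $n$ of the $2n$ basis vectors, and $[U^{(n)}_\omega]=0$. Now~\eqref{key} and Lemma~\ref{rankone} give
\begin{equation}\label{trefoil}
[V^{(n)}_\omega]=\form{\delta(\omega^n)}-\form{1}.
\end{equation}

The knot $J$ is a satellite of $T_{2,3}$ with winding number $2$. Its pattern is the mirror image $T_{2,-3}$, which has Seifert matrix $-V$. By Lemma~\ref{seifertlemma}, $\Delta_J(t)=\delta(t)\delta(t^2)$ and $w_J(j/p)=[V^{(2)}_\omega]-[V^{(1)}_\omega]$. Substituting~\eqref{trefoil} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
(1) Orient the meridian $\mu$ and longitude $\lambda$ of the standard torus in $S^3$ so that the class $x\mu+y\lambda$ has self-linking $xy$. The curves $\alpha=\mu$ and $\beta=\lambda-\mu$ are unknots which meet once and have framings $0$ and $-1$. A neighborhood $F_0$ of $\alpha\cup\beta$ in the torus is a disk with two bands, and is the plumbing of an unknotted, untwisted annulus and a Hopf band. Tying $J$ in the $\alpha$--band, with framing $2$, turns $F_0$ into the standard Seifert surface $F$ of $K$.

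On $F_0$ we have $x\alpha+y\beta=(x-y)\mu+y\lambda$. On $F$ this class therefore has self-linking
$$(x-y)y+2x^2=(x+y)(2x-y).$$
Thus $K$ is algebraically slice, with surgery curves $\alpha-\beta$ and $\alpha+2\beta$. On $F_0$ these are the torus curves $2\mu-\lambda$ and $2\lambda-\mu$, which are unknotted. Each runs exactly once over the $\alpha$--band, so on $F$ each has the knot type of $J$. Up to transposition, $F$ has Seifert matrix $\left(\begin{smallmatrix}2&1\\0&-1\end{smallmatrix}\right)$, so $\Delta_K=-2t+5-2t^{-1}$. Hence $K$ has genus exactly one, and $m(K)=1$.

(2) Let $p$ be odd, let $c\in\zz_p^*$, and put $\omega=\zeta_p^c$. Here $a=2$, and every power of $\omega$ has odd order. By Theorem~\ref{formula},
$$\sum_{i=0}^{r-1}w_J(2^ic/p)=\sum_{i=0}^{r-1}\Big(\form{\delta(\omega^{2^{i+1}})}-\form{\delta(\omega^{2^i})}\Big)=\form{\delta(\omega^{2^r})}-\form{\delta(\omega)}=0,$$
since $2^r\equiv 1 \pmod p$. None of the points $2^ic/p$ is a jump of $\sigma_J$, so taking signatures gives the signature conditions. As $m(K)=1$, the three constraints ask for these conditions on a surgery curve, either for odd $p$ or for certain divisors $p$ of the odd numbers $2^q-1$. By (1), they are met.

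(3) Theorem~\ref{formula} gives $w_J(1/2)=\form{1}-\form{-3}$, so $\sigma_J(1/2)=2$.

(4) The polynomial is given by Theorem~\ref{formula}. A factorization, even up to units, would make $|\Delta_J(-1)|=3$ a square.

(5) By Levine's criterion~\cite{levine}, a knot has Arf invariant zero exactly when $\Delta(-1)\equiv\pm1 \pmod 8$. Here $\Delta_J(-1)=-3$.
\end{proof}

\section{Proofs of Theorem~\ref{satellite} and Corollary~\ref{families}}\label{secgeneral}

\begin{proof}[Proof of Theorem~\ref{satellite}]
Suppose that $\omega=e^{2\pi ix}$ either has prime power order or is transcendental. Then no Alexander polynomial vanishes at $\omega$ or at $\omega^n$, so
$$D(V)=[V^{(n)}_\omega]-[V_{\omega^n}]\in W(\qq(\omega))$$
is defined for every Seifert matrix $V$. If $V=U-ee^T$, then by~\eqref{key} and Lemmas~\ref{seifertlemma} and~\ref{rankone}, passing from $U$ to $V$ adds $\form{\Delta_V(\omega^n)/\Delta_U(\omega^n)}-\form{1}$ to each of the two classes. Hence $D(V)=D(U)$. The matrices $ee^T$, with $e$ a basis vector or a sum of two basis vectors, generate the additive group of symmetric integer matrices. So $D(V)$ depends only on $V-V^T$.

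Write the Seifert matrix $V$ of $C$ in a symplectic basis. Then $V-V^T=U-U^T$ for $U=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$. Both $U$ and $U^{(n)}$ vanish on subspaces of half the dimension, so $D(V)=D(U)=0$. By Lemma~\ref{seifertlemma}, this proves the formula for $w_S$, and proves the formula for $\sigma_S$ on a dense set of $x$. Each side of the latter is a step function equal to the average of its one-sided limits, so the two sides agree everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{families}]
By Theorem~\ref{satellite},
$$\sigma_L(x)=\pm\big(\sigma_C((m+1)x)-\sigma_C(mx)\big),$$
with sign $-$ for the first family and $+$ for the second. The same holds for $w_L$ at points with prime power denominator. Since $(m+1)ca^i\equiv mca^{i+1}\pmod p$, the sums in Definition~\ref{conditions} telescope to zero.

Suppose that $\sigma_C$ is non-zero, as it is for $T_{2,s}$ with $s\ge 3$. Then $b=\inf\{y>0 \mid \sigma_C(y)\ne 0\}$ is positive. Choose $y$ with $b\le y<b(m+1)/m$ and $\sigma_C(y)\neq 0$. For $x=y/(m+1)$ we have $0<mx<b$, and so $\sigma_L(x)=\pm\sigma_C(y)\neq 0$.
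\end{proof}

\appendix

\section{Seifert matrices of satellite knots}\label{appseifert}

For completeness we recall the proof of Lemma~\ref{seifertlemma}; see~\cite{seifert} or the proof of~\cite[Theorem 6.15]{lickorish}.

The pattern $P$ lies in an unknotted solid torus $N$, and has a Seifert surface which meets the exterior of $N$ in $n$ parallel, coherently oriented disks. (For $T_{2,-3}$, take the usual surface with two disks and three bands.) Let $M$ be its Seifert matrix, computed from curves in $N$. Tie $N$ into the knot $C$, and replace the disks by $n$ parallel copies of the Seifert surface of $C$. The result is a Seifert surface for the satellite.

Linking numbers between curves in $N$ are unchanged. A curve on one of the copies has linking number zero with $C$, and hence with every curve in $N$. Curves on two different copies link according to $V$ or $V^T$, depending on which copy lies on the positive side of the other. With the copies suitably ordered, the Seifert matrix is therefore $M\oplus V^{(n)}$.

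It remains to compute $\Delta_{V^{(n)}}$, and we may assume $n\ge 1$. Put $\Omega=V-V^T$. The matrix $V^{(n)}-t(V^{(n)})^T$ has blocks $(1-t)V$ above the diagonal, $V-tV^T$ on it, and $(1-t)V^T$ below it. For $i=1,\ldots,n-1$ in turn, subtract block row $i+1$ from block row $i$, which becomes $(0,\ldots,0,\Omega,-t\Omega,0,\ldots,0)$. Then, for $i=1,\ldots,n-1$ in turn, add $t$ times block column $i$ to block column $i+1$. The result is block lower triangular, with diagonal blocks $\Omega,\ldots,\Omega$ and
$$V-tV^T+(1-t)(t+\cdots+t^{n-1})V^T=V-t^nV^T.$$
Since $\det\Omega=1$, we obtain $\Delta_{V^{(n)}}(t)=t^{-gn}\det(V-t^nV^T)=\Delta_V(t^n)$. \qed

\begin{thebibliography}{99}

\bibitem{carter} D. Carter, {\it An elementary proof of the signature of satellite knots}, arXiv:2203.03217.

\bibitem{CK} J. C. Cha and K. H. Ko, {\it Signatures of links in rational homology spheres}, Topology {\bf 41} (2002), 1161--1182.

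\bibitem{CD} T. D. Cochran and C. W. Davis, {\it Counterexamples to Kauffman's conjectures on slice knots}, Adv. Math. {\bf 274} (2015), 263--284; arXiv:1303.4418.

\bibitem{conway} J. H. Conway, {\it An enumeration of knots and links, and some of their algebraic properties}, Computational Problems in Abstract Algebra, Pergamon, Oxford, 1970, 329--358.

\bibitem{cooper} D. Cooper, Ph.D. thesis, University of Warwick, 1982.

\bibitem{giller} C. A. Giller, {\it A family of links and the Conway calculus}, Trans. Amer. Math. Soc. {\bf 270} (1982), 75--109.

\bibitem{GL} P. M. Gilmer and C. Livingston, {\it On surgery curves for genus-one slice knots}, Pacific J. Math. {\bf 265} (2013), 405--425; arXiv:1109.1518.

\bibitem{Ka} L. H. Kauffman, {\it On Knots}, Ann. of Math. Studies 115, Princeton University Press, 1987.

\bibitem{KL} S.-G. Kim and C. Livingston, {\it Knot mutation: $4$-genus of knots and algebraic concordance}, Pacific J. Math. {\bf 220} (2005), 87--105.

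\bibitem{levine} J. Levine, {\it Polynomial invariants of knots of codimension two}, Ann. of Math. {\bf 84} (1966), 537--554.

\bibitem{lickorish} W. B. R. Lickorish, {\it An Introduction to Knot Theory}, Graduate Texts in Math. 175, Springer, 1997.

\bibitem{lith1} R. A. Litherland, {\it Signatures of iterated torus knots}, Topology of Low-Dimensional Manifolds, Lecture Notes in Math. 722, Springer, 1979, 71--84.

\bibitem{lith2} R. A. Litherland, {\it Cobordism of satellite knots}, Four-Manifold Theory, Contemp. Math. 35, Amer. Math. Soc., 1984, 327--362.

\bibitem{seifert} H. Seifert, {\it On the homology invariants of knots}, Quart. J. Math. Oxford Ser. (2) {\bf 1} (1950), 23--32.

\bibitem{shinohara} Y. Shinohara, {\it On the signature of knots and links}, Trans. Amer. Math. Soc. {\bf 156} (1971), 273--285.

\end{thebibliography}

\end{document}
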